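\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\X}{\mathbb X}
\newcommand{\eps}{\varepsilon}\newcommand{\om}{\omega}\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}\newcommand{\al}{\alpha}\newcommand{\be}{\mathbf e}
\newcommand{\cO}{\mathcal O}\newcommand{\cI}{\mathcal I}\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}\newcommand{\cW}{\mathcal W}\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Op}{\operatorname{Op}}\newcommand{\op}{\operatorname{op}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\pa}{p_{\rm abs}}\newcommand{\ps}{p_{\rm sc}}
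\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A noisy chain with a Poissonian thermostat]{Kinetic limit and law of large numbers for a noisy harmonic chain with a Poissonian thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an infinite harmonic chain with a weak conservative noise in the bulk and a Poisson or Langevin thermostat acting on one particle. We prove that the mean Wigner distribution converges to the solution of a linear Boltzmann equation with an interface condition, as predicted by Komorowski and Olla. The dispersion relation need not be unimodal. The initial data may be any family of bounded macroscopic energy whose limit does not charge the interface or the zero frequency. In this generality the interface condition contains an interference term. We also prove a law of large numbers. For the Langevin thermostat it holds for all deterministic data of bounded energy. For a Poisson thermostat it holds if and only if the mean wave does not focus on the thermostatted particle.
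\end{abstract}

\maketitle

\section{Introduction}

Consider a chain of harmonic oscillators labelled by $\Z$, with the particle $0$ coupled to a thermostat at temperature $T$. The thermostat has two parameters, $\ga>0$ and $\mu\ge1/2$. It acts at the times of a Poisson process of rate $\ga\mu$, by the substitution
\[
\fp_0\mapsto\Big(1-\frac1\mu\Big)\fp_0+\rho\,\tilde p,\qquad
\rho=\frac{\sqrt{2\mu-1}}{\mu},\qquad \tilde p\sim\mathcal N(0,T).
\]
This family includes the velocity flip ($\mu=1/2$), the complete renewal ($\mu=1$) and, as a limit, the Langevin thermostat ($\mu=\infty$). We are interested in the distribution of energy in position and wave number, on space and time scales of order $\eps^{-1}$.

Without a thermostat, and with a conservative bulk noise of strength $\eps$, the mean Wigner distribution converges to the solution of a linear Boltzmann equation \cite{BOS}. For the Langevin thermostat and no bulk noise, Komorowski, Olla, Ryzhik and Spohn \cite{KORS} derived an interface condition describing transmission, reflection, absorption and creation of phonons. Komorowski and Olla added the bulk noise to that model in \cite{KO20}. In \cite{KO} they treated finite $\mu$ without bulk noise, and found that the thermostat also scatters phonons into a continuum of frequencies. The three results with a thermostat concern the mean Wigner distribution, integrated in time. They assume a unimodal dispersion relation and a uniform decay bound on the initial Fourier--Wigner function.

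Two questions are raised in these papers. The introduction of \cite{KO} predicts that the bulk noise leaves the Poissonian interface condition unchanged. In \cite[Section 2]{KORS} a law of large numbers is expected for the non-averaged Wigner distribution. We answer both.

Theorem \ref{thm1} establishes the kinetic limit with bulk noise for every $\mu\in[1/2,\infty]$, at fixed times. It allows any irreducible, exponentially decaying coupling. (The multimodal case is described without proof in \cite{KORS}.) It needs no regularity or decorrelation of the initial data, and the limit may be a singular measure. The initial Wigner measure alone then no longer determines the evolution, because waves of the same frequency that reach the thermostat together interfere. We compute the resulting correction. Such failures of scalar Wigner measures are known in other problems, see \cite{Miller,CFMS}.

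Theorem \ref{thm2} gives a necessary and sufficient condition for the law of large numbers. It always holds for $\mu=\infty$, and for finite $\mu$ it holds if the initial Wigner measure has a density. It can fail when the mean still converges. For self-averaging of waves in random media, see \cite{BKR,Butz}.

As in \cite{KO20}, we treat the noises as perturbations of a damped deterministic evolution. As in \cite{KO}, the multiplicative noise of the thermostat is controlled by a constant $\Gamma/\mu<1$. We do not, however, compute the Laplace transform of the Wigner distribution. Every term of the Duhamel formula for the energy is nonnegative, so discarding the terms that are hard to control shows that each limit point is a supersolution of the kinetic equation. The energy balance then forces equality. This use of positivity is in the spirit of Gallavotti's argument for the Lorentz gas \cite{Gal}. The law of large numbers follows from a martingale estimate, valid for all bounded quadratic observables.

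Section \ref{s2} states the results and Section \ref{s3} contains a priori estimates. Theorem \ref{thm1} is proved in Sections \ref{s4}--\ref{s6} and Theorem \ref{thm2} in Section \ref{s7}. Two lemmas on the interface coefficients are proved in Section \ref{s8}.

\section{Preliminaries and formulation of the main results}\label{s2}

\subsection{Notation}
Let $\T=\R/\Z$, $\R_*=\R\setminus\{0\}$ and $H=\ell^2(\Z;\mathbb C)$, with $\langle f,g\rangle=\sum_yf_y\bar g_y$ and $(f,g)=\re\langle f,g\rangle$. Operators on $H$ may be only real linear. We write $\be$ for the unit vector at $y=0$ and $\hat f(k)=\sum_yf_ye^{-2\pi iky}$. A function of $k$ also denotes the corresponding Fourier multiplier. The letters $s,u$ stand for microscopic times and $t,t',\tau$ for macroscopic ones. Constants may depend on $\tau$ but not on $\eps$, and limits $\eps\to0$ may be taken along a sequence.

\subsection{The dispersion relation}
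The couplings $(\al_y)$ are real, even and exponentially decaying, with $\hat\al\ge0$. We assume that the chain is irreducible, that is, $\{y:\al_y\ne0\}$ generates $\Z$. Then $\hat\al$ is analytic and has minimal period $1$. The function $\om=\sqrt{\hat\al}$ is Lipschitz, analytic where positive, and affine on no interval. On $\{\om>0\}$ we let $v=\om'/(2\pi)$.

The set $\mathcal C=\om(\{\hat\al'=0\})$ of critical frequencies is finite. Put
\[
\cO=\om(\T)\setminus\mathcal C,\qquad \T_r=\om^{-1}(\cO).
\]
Then $\cO\subset(0,\infty)$ is a finite union of open intervals and $\T\setminus\T_r$ is finite. On each of these intervals the solutions of $\om(k)=E$ form analytic branches $k_1(E),\dots,k_n(E)$. We abbreviate $v_j=v(k_j(E))$ and $a_j=|v_j|^{-1/2}$.

\subsection{The dynamics}
Let $B=(B_{ab})_{a,b\in\Z}$ be a real antisymmetric matrix with finitely many nonzero entries, and let $(B_yp)_{y+a}=\sum_bB_{ab}\,p_{y+b}$. Define
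\begin{gather*}
r(k,\ell)=\sum_{a,b}B_{ab}e^{2\pi i(b\ell-ak)},\qquad
R(k,\ell)=\tfrac14\big(|r(k,\ell)|^2+|r(k,-\ell)|^2\big),\\
R(k)=\int_\T R(k,\ell)\,d\ell .
\end{gather*}
The kernel $R(k,\ell)$ is symmetric, and $\frac12\sum_yB_y^{\sf T}B_y$ is the multiplier $R(k)$. The chain evolves by
\begin{align*}
d\fq&=\fp\,ds,\\
d\fp&=-(\al\star\fq+\eps R\fp)\,ds+\sqrt\eps\sum_yB_y\fp\,dw_y
+\be\Big(\rho\tilde p_{N}-\frac{\fp_0(s-)}\mu\Big)dN .
\end{align*}
Here the $w_y$ are Brownian motions, $N$ is a Poisson process of rate $\ga\mu$, and the $\tilde p_j$ have law $\mathcal N(0,T)$, $T\ge0$. All of them are independent of one another and of the initial data. For $\mu=\infty$ we set $1/\mu=0$ and replace the last term by $\be(-\ga\fp_0ds+\sqrt{2\ga T}dw)$. The bulk noise conserves energy pathwise. The model of \cite{KO} is $B=0$. The noise of \cite{BOS,KO20} is obtained from $B_{-1,0}=B_{0,1}=B_{1,-1}=\sqrt{\ga_0}$.

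We normalize the wave function $\psi=\om\fq+i\fp$ by
\[
\phi=-i\sqrt{\eps/2}\;\psi,\qquad p=\re\phi=\sqrt{\eps/2}\;\fp .
\]
It solves a linear equation in $H$ with bounded coefficients,
\begin{equation}\label{sde}
\begin{split}
d\phi&=A_\eps\phi\,ds+\be\,(dM^{\rm m}+dM^{\rm a})+\sqrt\eps\sum_yB_yp\,dw_y,\\
A_\eps\phi&=-i\om\phi-\eps Rp-\ga p_0\be .
\end{split}
\end{equation}
Here $dM^{\rm m}=-\mu^{-1}p_0(s-)\,d\tilde N$, with $\tilde N$ the compensated Poisson process, and $M^{\rm a}$ is the additive noise. These martingales are orthogonal, and
\begin{equation}\label{qv}
d\langle M^{\rm m}\rangle=\frac\ga\mu\,p_0^2\,ds,\qquad
d\langle M^{\rm a}\rangle=\eps\ga T\Big(1-\frac1{2\mu}\Big)ds .
\end{equation}
We call \eqref{sde} with $M^{\rm a}$ deleted the homogeneous equation.

\subsection{The Wigner distributions}
For real $G\in C_c^\infty(\R\times\T)$ let $\Op(G)$ be the operator with matrix $\int_\T e^{2\pi ik(y-y')}G(\eps\frac{y+y'}2,k)\,dk$, and let $Q_G(f)=(\Op(G)f,f)$. The Wigner distribution and its mean are
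\[
\langle G,\cW_\eps(t)\rangle=Q_G(\phi(t/\eps)),\qquad W_\eps(t)=\E\,\cW_\eps(t).
\]
To compare different branches we use the frequency $E=\om(k)$ and the arrival time
\[
\theta(x,k)=-x/v(k)\qquad(\theta=\infty\text{ if }v(k)=0).
\]
Let $V_jf(E)=|k_j'(E)|^{1/2}\hat f(k_j(E))$. The map $V=(V_j)$ is unitary from $H$ onto vector valued $L^2$ functions on $\cO$. For $U\in L^2(\R)$ put $\check U(s)=(2\pi)^{-1/2}\int e^{-iEs}U(E)\,dE$, and for a symbol $c(\theta,E)$ put
\[
\op(c)U(E)=(2\pi)^{-1/2}\int_\R e^{iEs}c(\eps s,E)\,\check U(s)\,ds .
\]
We use the following standard facts, see \cite{GMMP} and \cite[Chapters 4, 5, 9]{Z}.
\begin{itemize}
\item[(C1)] For symbols with bounded derivatives of all orders, $\Op$ and $\op$ are bounded uniformly in $\eps$. Up to $O(\eps)$ in norm they respect products, adjoints and positivity. A vector valued family bounded in mean square has, along a subsequence, a Wigner measure, which is a nonnegative Hermitian matrix of finite measures.
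\item[(C2)] (Change of variables.) If $c\in C_c^\infty(\R\times\cO)$, then $V_j^*\op(c)V_j=\Op(G)+o(1)$, where $G=c(\theta(x,k),\om(k))$ on the $j$-th branch and $G=0$ elsewhere.
\item[(C3)] If $t_\eps\to t$, then $e^{-i\om t_\eps/\eps}$ transports Wigner measures on $\{\om>0\}$ by $x\mapsto x+v(k)t$.
\end{itemize}

\subsection{The initial conditions}
The initial data may be random. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $\sup_\eps\E\|\phi(0)\|^2<\infty$.
\item[(H2)] For $G\in C_c^\infty(\R\times\T)$ and $c\in C_c^\infty(\R\times\cO)$,
\[
\E Q_G(\phi(0))\to\int G\,dW_0,\qquad
\E\langle\op(c)V_j\phi(0),V_l\phi(0)\rangle\to\int c\,d\fm_{jl}.
\]
\item[(H3)] $W_0$ is carried by $\X=\{(x,k):x\ne0,\ \om(k)>0\}$.
\end{itemize}
Given (H1), condition (H2) only selects a subsequence. By (C2), $\fm_{jj}$ is the image under $(\theta,\om)$ of the restriction of $W_0$ to the $j$-th branch. We call the data \emph{incoherent} if $\fm_{jl}=0$ for $j\neq l$. Since $\fm\ge0$, this holds whenever the measures $\fm_{jj}$ are mutually singular.

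A time $t>0$ is \emph{exceptional} if $W_0(\theta=t)>0$. There are at most countably many such times, and none if $W_0$ has a density.

\subsection{The interface coefficients}
For $\re\la>0$ and $E\in\R$ let
\[
\tilde J_\eps(\la)=\int_\T\frac{\la\,dk}{\la^2+\eps R(k)\la+\om^2(k)},\qquad
g_\eps(E)=\frac1{1+\ga\tilde J_\eps(\eps-iE)} .
\]
We have $\re\tilde J_\eps>0$, so $|g_\eps|\le1$. Also $g_\eps(-E)=\overline{g_\eps(E)}$. The next two lemmas extend results of \cite{KORS,KO}.

\begin{lemma}\label{lnu}
The functions $g_\eps$ converge locally uniformly on $(0,\infty)$ to a function $\nu$ that does not depend on $B$. It vanishes on $\mathcal C\setminus\{0\}$. On $\cO$ it is smooth and nonzero, and
\begin{equation}\label{opt}
\re\nu=|\nu|^2\Big(1+\frac\ga4\sum_ja_j^2\Big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lgam}
Let $\nu_k=\nu(\om(k))$ and $\Gamma=(\pi\ga)^{-1}\int_0^\infty|1-\nu(E)|^2dE$. Then
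$2\Gamma+\int_\T|\nu_k|^2dk=1$. In particular $\Gamma<1/2\le\mu$.
\end{lemma}

For $E\in\cO$ define the scattering matrix
\[
\mathsf S(E)=I-\frac{\ga\nu}2\,aa^{\sf T},\qquad a=(a_j).
\]
By \eqref{opt},
\begin{equation}\label{unit}
\mathsf S^*\mathsf S=I-\ga|\nu|^2aa^{\sf T}.
\end{equation}
The probabilities of elastic scattering and of capture are
\[
\mathsf p(k_j,k_l)=|\mathsf S_{lj}|^2,\qquad \fg(k)=\frac{\ga|\nu_k|^2}{|v(k)|}.
\]
For $k\notin\T_r$ we set $\mathsf p(k,k)=1$ and $\fg(k)=0$, and all other values of $\mathsf p$ are zero. Thus $\sum_\ell\mathsf p(k,\ell)+\fg(k)=1$. As in \cite{KO}, let
\[
\pa=\frac{1-1/(2\mu)}{1-\Gamma/\mu},\qquad
\ps(k)=\frac{|\nu_k|^2}{2\mu(1-\Gamma/\mu)} .
\]
Lemma \ref{lgam} gives $\pa+\int\ps\,dk=1$. Finally, with $R_j=R(k_j(E))$, the \emph{interference flux} is the finite signed measure on $(0,\infty)\times\T_r$ given by
\begin{equation}\label{I}
\int F\,d\cI=\sum_m\sum_{j\ne l}\int_{\theta>0}F(\theta,k_m(E))\,
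\mathsf S_{mj}\overline{\mathsf S_{ml}}\,e^{-(R_j+R_l)\theta/2}\,\fm_{jl}(d\theta,dE).
\end{equation}
It vanishes for incoherent data.

\subsection{The kinetic equation}
For $\cI=0$ and a density $W$, the limiting problem reads
\begin{gather}
\partial_tW+v(k)\partial_xW=\int_\T R(k,\ell)\big(W(t,x,\ell)-W(t,x,k)\big)d\ell,
\qquad x\ne0,\label{boltz}\\
W^{\rm out}(t,k)=\sum_\ell\mathsf p(\ell,k)W^{\rm in}(t,\ell)
+\fg(k)\Big(\pa T+\int_\T\ps(\ell)W^{\rm in}(t,\ell)\,d\ell\Big).\label{bc}
\end{gather}
Here $W^{\rm in}$ and $W^{\rm out}$ are the traces at $x=0$ on the sides $xv(k)<0$ and $xv(k)>0$. For measures we use the form obtained by integrating along characteristics. Put
\begin{align*}
\cP^+_tG(k)&=e^{-R(k)t}G(v(k)t,k),\\
\cP_tG(x,k)&=1_{\theta\notin(0,t]}\,e^{-R(k)t}G(x+v(k)t,k)
+1_{\theta\in(0,t]}\,e^{-R(k)\theta}\sum_\ell\mathsf p(k,\ell)\cP^+_{t-\theta}G(\ell).
\end{align*}
Let $W(t)$ be a measurable, locally bounded family of finite measures. Its bulk source $\Sigma=\Sigma[W]$ and its captured flux $\Xi=\Xi[W]$ are defined by
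\begin{align*}
\Sigma(dt,dx,dk)&=\delta_0(dt)W_0(dx,dk)+dt\,dk\int_{\ell\in\T} R(k,\ell)1_\X(x,\ell)W(t,dx,d\ell),\\
\int F\,d\Xi&=\int1_{0<\theta<\infty}\,F(t+\theta)\,e^{-R(k)\theta}\fg(k)\,d\Sigma-\int F(t)\,\cI(dt,\T).
\end{align*}
The kinetic equation is $W=\cF[W]$, where
\begin{equation}\label{kin}
\begin{split}
\langle G,\cF[W](t)\rangle={}&\int_{t'\le t}\cP_{t-t'}G\,d\Sigma+\int_{t'\le t}\cP^+_{t-t'}G\,d\cI\\
&+\int_{t'\le t}\int_\T\cP^+_{t-t'}G(k)\big[\ps(k)\,\Xi(dt')+\pa\ga T|\nu_k|^2dt'\big]dk .
\end{split}
\end{equation}
The map $\cF$ is affine. Its linear part preserves positivity, and its total variation at time $t$ is at most $C\int_0^t\|W(t')\|dt'$. The Neumann series therefore gives a unique solution $W$, and
\begin{equation}\label{comp}
W'\ge\cF[W']\ \text{ for a.e. }t\quad\Longrightarrow\quad W'\ge W\ \text{ for a.e. }t.
\end{equation}
The function $v$ takes each value on a null set. Hence, if $t$ is not exceptional, $\Xi$ and $\cI$ do not charge the time $t$, and $W(t)$ is carried by $\X$.

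We shall also need the energy balance. In \eqref{kin}, the mass removed by the factors $e^{-Rt}$ up to time $t$ is $\int_0^t\langle R,W(t')\rangle dt'$, which is the mass returned by the second term of $\Sigma$. The interface removes the mass $\Xi$ and returns the fraction $1-\pa$ of it. So, by Lemma \ref{lgam},
\begin{equation}\label{mass}
\langle1,W(t)\rangle=\langle1,W_0\rangle-\pa\,\Xi([0,t])+\pa(1-2\Gamma)\ga Tt .
\end{equation}

\subsection{The main results}

\begin{thm}\label{thm1}
Let $\mu\in[1/2,\infty]$, assume {\rm(H1)--(H3)}, and let $W$ solve the kinetic equation. If $t_\eps\to t\ge0$ and $t$ is not exceptional, then
\[
\lim_{\eps\to0}\langle G,W_\eps(t_\eps)\rangle=\langle G,W(t)\rangle,
\qquad G\in C_c^\infty(\R\times\T).
\]
In particular, if $W_0$ has a density, the convergence is locally uniform in time.
\end{thm}

\begin{thm}\label{thm2}
Let the initial data be deterministic and satisfy {\rm(H1)}. Consider the property
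\begin{equation}\label{lln}
\lim_{\eps\to0}\ \sup_{t\le\tau}\ \E\big|\langle G,\cW_\eps(t)-W_\eps(t)\rangle\big|=0
\quad\text{for all $G\in C_c^\infty(\R\times\T)$, $\tau>0$.}
\end{equation}
For $\mu=\infty$ it always holds. For $\mu<\infty$ it holds if and only if
\begin{equation}\label{nf}
\lim_{\eps\to0}\ \sup_{s\le\tau/\eps}\sqrt\eps\,|\E\,\fp_0(s)|=0\quad\text{for all }\tau>0.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Assume {\rm(H1)} and {\rm(H3)}, and that the limits in {\rm(H2)} hold in probability with the expectations removed. If there are no exceptional times, then $\langle G,\cW_\eps(t)\rangle\to\langle G,W(t)\rangle$ in probability for every $t\ge0$ and $G\in C_c^\infty(\R\times\T)$. For $\mu=\infty$ this holds at each non-exceptional time, even if exceptional times exist.
\end{cor}

\begin{remark}[Earlier results]
The decay bound assumed in \cite{KORS,KO20,KO} implies that $\E[\hat\phi(0,k)\overline{\hat\phi(0,k')}]\to0$ locally uniformly off the diagonal. The kernels of $\op(c)$ are bounded in $L^1(\R^2)$, so those data are incoherent. For unimodal $\om$, the numbers $\mathsf p(k,\pm k)$ are the coefficients $p_\pm(k)$ of those papers. If moreover $B=0$, solving \eqref{boltz}--\eqref{bc} along characteristics gives the formula in the main theorem of \cite{KO}. The time-integrated convergence stated there follows by density and dominated convergence. The hypothesis $\E[\hat\psi(k)\hat\psi(\ell)]=0$ of \cite{KO} is not needed. For $\mu=\infty$ we recover the interface problem of \cite{KO20}.
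\end{remark}

\begin{remark}[The interference term cannot be omitted]
Take $B=0$, $T=0$, $k_0\in\T_r$ with $v(k_0)>0$, a nonzero $f\in C_c^\infty((-\infty,0))$, and
\[
\psi_y(0)=f(\eps y)e^{2\pi ik_0y}\pm f(-\eps y)e^{-2\pi ik_0y}.
\]
Both signs give the same $W_0$. With the minus sign the configuration remains odd, so $\fp_0\equiv0$ and the wave moves freely. With the plus sign the captured flux is twice that of incoherent data.
\end{remark}

\begin{remark}[On (H3)]
We do not treat energy that starts outside $\X$. There $(W_0,\fm)$ does not record the direction of motion. Wave packets of width $\eps^{-1/2}$ centred at $y=\pm\eps^{-3/4}$ have the same limit, but only one of them moves towards the thermostat. In an acoustic chain, packets with wave numbers $\pm\eps^{1/4}$ have the same limit and move in opposite directions; compare \cite{HLTT}.
\end{remark}

\section{The solution of \eqref{sde} and a priori estimates}\label{s3}

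\subsection{The damped evolution}
Let $S_\eps(s)=e^{sA_\eps}$, and let $U_\eps(s)$ be the same semigroup with $\ga=0$. If $\dot f=A_\eps f+h(s)\be$ with $h$ real, and $z=(f,\be)$, then
\begin{equation}\label{pass}
\frac d{ds}\|f\|^2\le-2\ga z^2+2hz .
\end{equation}
Hence $S_\eps$ and $U_\eps$ are contractions. With $K_\eps(s)=(S_\eps(s)\be,\be)$ we also obtain
\begin{equation}\label{smooth}
2\ga\int_0^\infty(S_\eps(s)f,\be)^2ds\le\|f\|^2,\qquad
\|K_\eps\star h\|_{L^2(0,s)}\le\ga^{-1}\|h\|_{L^2(0,s)} .
\end{equation}

For $f\in H$ let $z(s)=(S_\eps(s)f,\be)$ and $z^0(s)=(U_\eps(s)f,\be)$. Then
\begin{equation}\label{duh0}
S_\eps(s)f=U_\eps(s)f-\ga\int_0^sz(u)\,U_\eps(s-u)\be\,du .
\end{equation}
The Laplace transform of $(U_\eps(s)\be,\be)$ is $\tilde J_\eps$. Therefore
\begin{equation}\label{volt}
\int_0^\infty e^{iEs-\eps s}z(s)\,ds=g_\eps(E)\int_0^\infty e^{iEs-\eps s}z^0(s)\,ds .
\end{equation}
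The underlying equation is of Volterra type. When computing $z$ on $[0,\tau/\eps]$ we may thus change $z^0$ after the time $\tau/\eps$.

For $f=\be$ the right side of \eqref{volt} is $(1-g_\eps(E))/\ga$, which is bounded by $C/(1+|E|)$. By Lemma \ref{lnu} and Plancherel's theorem, for every $\tau>0$,
\begin{equation}\label{K}
K_\eps1_{[0,\tau/\eps]}\to K\ \text{ in }L^2(0,\infty),\qquad
\ga\int_0^\infty e^{iEs}K(s)\,ds=1-\nu(E),\qquad \ga\|K\|_2^2=\Gamma .
\end{equation}
So there is $\kappa<1$ such that, for small $\eps$,
\begin{equation}\label{kappa}
\frac\ga\mu\int_0^{\tau/\eps}K_\eps^2\,ds\le\kappa^2 .
\end{equation}

On the pair $(\hat f(k),\overline{\hat f(-k)})$ the generator of $U_\eps$ acts as $-\eps R/2+\mathsf N$, where
\[
\mathsf N=\begin{pmatrix}-i\om&-\eps R/2\\-\eps R/2&i\om\end{pmatrix},\qquad
\mathsf N^2=-(\om^2-\eps^2R^2/4)I .
\]
Consequently, uniformly for $s\le\tau/\eps$ and $k$ in compact subsets of $\{\om>0\}$,
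\begin{equation}\label{rwa}
\widehat{U_\eps(s)f}(k)=e^{-(i\om(k)+\eps R(k)/2)s}\hat f(k)+O(\eps)\big(|\hat f(k)|+|\hat f(-k)|\big).
\end{equation}

\subsection{The stochastic evolution}
With $M=M^{\rm m}+M^{\rm a}$, the mild form of \eqref{sde} is
\begin{equation}\label{mild}
\phi(s)=S_\eps(s)\phi(0)+\int_0^sS_\eps(s-u)\be\,dM(u)
+\sqrt\eps\sum_y\int_0^sS_\eps(s-u)B_yp(u)\,dw_y(u).
\end{equation}
It\^o's formula gives the energy balance
\begin{equation}\label{energy}
\frac d{ds}\E\|\phi\|^2=\Big(1-\frac1{2\mu}\Big)\big(\eps\ga T-2\ga\E p_0^2\big).
\end{equation}

\begin{lemma}\label{lap}
Let $\phi$ solve \eqref{sde} with an additional term $h(s)\be\,ds$, where $h$ is real and predictable. For small $\eps$,
\[
\sup_{s\le\tau/\eps}\E\|\phi(s)\|^2+\E\int_0^{\tau/\eps}p_0^2\,ds
\le CD^2,\qquad D^2=\E\|\phi(0)\|^2+T+\E\int_0^{\tau/\eps}h^2ds .
\]
\end{lemma}
\begin{proof}
Let $X(s)^2=\E\int_0^sp_0^2\,du$. Pair \eqref{mild}, including the term coming from $h$, with $\be$. By \eqref{qv}, \eqref{smooth}, \eqref{kappa} and $\sum_y\|B_yp\|^2\le C\|p\|^2$,
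\[
X(s)\le\kappa X(s)+CD+C\Big(\eps\int_0^s\E\|\phi\|^2du\Big)^{1/2}.
\]
The energy balance gives $\E\|\phi(s)\|^2\le CD^2+2DX(s)$. Since $\kappa<1$, Gronwall's lemma concludes the proof.
\end{proof}

Over microscopic times the evolution is almost free, for most starting times.

\begin{lemma}\label{lwin}
Under {\rm(H1)}, for every $L>0$ and $0\le u\le L$,
\[
\eps\int_0^{\tau/\eps}\E\|\phi(s+u)-e^{-i\om u}\phi(s)\|^2ds\le C_L\,\eps .
\]
\end{lemma}
\begin{proof}
The Duhamel formula with respect to $e^{-i\om u}$ bounds the expectation by $C_L\int_s^{s+L}(\eps+\E p_0^2)\,du'$. Integrate in $s$ and apply Lemma \ref{lap}.
\end{proof}

\section{The phonon creation term}\label{s4}

\begin{prop}\label{pcre}
If $t_\eps\to t>0$ and $G\in C_c^\infty(\R\times\T_r)$, then
\[
Q_G\big(S_\eps(t_\eps/\eps)\be\big)\to\int_\T|\nu_k|^2\,\cP_t^+G(k)\,dk .
\]
\end{prop}
\begin{proof}
By \eqref{duh0} and \eqref{rwa}, on compact subsets of $\T_r$ the Fourier transform of $S_\eps(t_\eps/\eps)\be$ equals
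\[
e^{-i\om t_\eps/\eps}e^{-Rt_\eps/2}
\Big[1-\ga\int_0^{t_\eps/\eps}e^{i\om u}e^{\eps uR/2}K_\eps(u)\,du\Big]+O(\sqrt\eps).
\]
Expand $e^{\eps uR/2}$ in a power series. By \eqref{K}, $(\eps u)^nK_\eps1_{[0,t_\eps/\eps]}\to0$ in $L^2$ for $n\ge1$, with norms at most $C^n$. Since $\om$ is a local diffeomorphism on $\T_r$, Plancherel's theorem shows that the bracket tends to $\nu_k$ in $L^2_{\rm loc}(\T_r)$. A strongly convergent family with limit $f$ has the Wigner measure $\delta_0(dx)|\hat f(k)|^2dk$. It remains to apply (C3).
\end{proof}

\section{Scattering by the damped evolution}\label{s5}

\subsection{Critical frequencies}
Fix $k_*\notin\T_r$ with $\om(k_*)>0$, and a real $\chi\in C_c^\infty(\R_*)$. Let $\beta_\delta:\T\to[0,1]$ be smooth, equal to $1$ near $k_*$ and supported within distance $\delta$ of $k_*$. Let $O$ be multiplication by $\chi(\eps y)$ followed by the multiplier $\beta_\delta$.

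\begin{lemma}\label{lcrit}
As $\eps\to0$ and then $\delta\to0$, the quantities
\[
\sup_{\|f\|\le1}\int_0^{\tau/\eps}(S_\eps(s)Of,\be)^2ds,\qquad
\|(S_\eps(s)-U_\eps(s))O\|,\qquad \|O^*(S_\eps(s)-U_\eps(s))\|
\]
tend to zero, uniformly in $s\le\tau/\eps$.
\end{lemma}
\begin{proof}
Let $z,z^0$ correspond to the datum $Of$ with $\|f\|\le1$. Their norms are taken in $L^2(0,\tau/\eps)$. By \eqref{rwa},
\[
z^0(s)=\re\sum_y\chi(\eps y)f_y\int_\T e^{-i(\om s+2\pi ky)}e^{-\eps sR/2}\beta_\delta\,dk+O(\eps).
\]
Let $t_1=\operatorname{dist}(0,\operatorname{supp}\chi)/(2\max_{\operatorname{supp}\beta_\delta}|v|)$. For $\eps s\le\min(t_1,\tau)$ the derivative of the phase is at least $c/\eps$ in modulus. Two integrations by parts then give $z^0(s)=O(\eps)$.

If $v(k_*)=0$, then $t_1>\tau$ for small $\delta$. So $\|z^0\|\to0$, and $\|z\|\to0$ by \eqref{volt}.

If $v(k_*)\ne0$, then $t_1$ is bounded below. Up to $o(1)$ we may multiply $z^0$ by $\vartheta(\eps s)$, with a fixed $\vartheta\in C_c^\infty((0,\tau+1))$. In the variable $E=\om(k)$, the function $\vartheta(\eps s)e^{-\eps s}z^0$ is, up to $o(1)$, the real part of $(\op(c)^*U)^\vee$. Here $c$ does not depend on $\delta$, $\|U\|\le C$, and $U$ is supported within $C\delta$ of $\om(k_*)$. By (C1) and \eqref{volt},
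\[
\|z^0\|\le C+o(1),\qquad \|z\|\le C\sup_{|E-\om(k_*)|\le2C\delta}|g_\eps(E)|+o(1).
\]
By Lemma \ref{lnu} the supremum tends to zero in the stated limit.

In both cases $D=(U_\eps-S_\eps)Of$ satisfies $\frac d{ds}\|D\|^2\le2\ga z(z^0-z)$. Hence $\|D\|^2\le2\ga\|z\|\|z^0\|\to0$. Finally, complex conjugation in $H$ transforms $S_\eps$ and $U_\eps$ into their adjoints, and $O$ into an operator of the same kind at $-k_*$. The third assertion thus follows from the second.
\end{proof}

\subsection{General data}
For $F\in C_c([0,\infty))$ introduce the quadratic form
\[
D_F(t',f)=2\ga\int_0^\infty F(t'+\eps s)\,(S_\eps(s)f,\be)^2ds .
\]
We say that the data are \emph{tight} if $\E\|\phi(0)\|^2\to\langle1,W_0\rangle$.

\begin{prop}\label{pscat}
Assume {\rm(H1)--(H3)} and tightness. Then
\begin{equation}\label{sc1}
\E D_F(0,\phi(0))\to\int1_{0<\theta<\infty}F(\theta)e^{-R\theta}\fg\,dW_0-\int F(t')\,\cI(dt',\T).
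\end{equation}
If $t_\eps\to t$, $t$ is not exceptional and $G\ge0$, then
\begin{equation}\label{sc2}
\liminf_{\eps\to0}\E Q_G\big(S_\eps(t_\eps/\eps)\phi(0)\big)\ge
\int\cP_tG\,dW_0+\int_{t'\le t}\cP^+_{t-t'}G\,d\cI .
\end{equation}
If $G\in C_c^\infty(\R\times\T_r)$, the limit exists and equality holds.
\end{prop}
\begin{proof}
Errors are measured in mean square.

\emph{Step 1. Localization.} Let $\Omega=(\R\setminus\{0,t\})\times\cO$. Write
\[
\phi(0)=V^*\op(c)V\phi(0)+\sum_{k_*}O_{k_*}\phi(0)+\text{remainder},
\]
with a real $c\in C_c^\infty(\Omega)$ and operators $O_{k_*}$ as in Lemma \ref{lcrit}. By (C1), (C2), (H3) and tightness, the remainder can be made arbitrarily small, uniformly in small $\delta$. Its effect is controlled by contractivity and \eqref{smooth}.

By Lemma \ref{lcrit}, as $\delta\to0$ the terms $O_{k_*}\phi(0)$ do not contribute to \eqref{sc1}. They do not contribute to \eqref{sc2} either when $G\in C_c^\infty(\R\times\T_r)$, because $U_\eps$ only couples $k$ with $-k$. The first term has the matrix measure $c^2\fm$. By dominated convergence it suffices, for these two assertions, to treat data of that form.

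So let $U=(U_j)=V\phi(0)$ be localized in this way. Choose $c'\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}c$. For $b$ smooth on $\Omega$, write $b\cdot U=\op(bc')U$. By (C1), these operations compose like multiplications, up to $o(1)$. Since $c'$ vanishes near $\theta=0$ and $\theta=t$, multiplying $\check U$ by $1_{[0,t_\eps]}(\eps s)$ acts as the symbol $1_{(0,t)}(\theta)$.

\emph{Step 2. The momentum at the origin.} Take $\tau>t$ beyond the supports of $F$ and of $c'$. By \eqref{rwa}, for $0\le s\le\tau/\eps$,
\[
z^0(s)=\re\,(2\pi)^{-1/2}\int e^{-iEs}\sum_ja_je^{-\eps sR_j/2}U_j(E)\,dE+O(\eps).
\]
Thus $1_{[0,\tau/\eps]}z^0=\re\check\zeta+o(1)$ in $L^2(\R)$, where
\[
\zeta=\sum_j\big(1_{\theta>0}\,a_je^{-R_j\theta/2}\big)\cdot U_j .
\]
Multiply by $e^{-\eps s}$, apply \eqref{volt} and Lemma \ref{lnu}, and remove the weight. This gives
\begin{equation}\label{z}
z=\re\check\xi+o(1)\ \text{ in }L^2(0,\tau/\eps),\qquad \xi=\nu\zeta .
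\end{equation}
The support of $\xi$ lies in a compact subset of $(0,\infty)$, so $\int F(\eps s)\check\xi(s)^2ds\to0$. Therefore
\[
\E D_F(0,\phi(0))\to\sum_{j,l}\int_{\theta>0}F(\theta)\,\ga|\nu|^2a_ja_l\,e^{-(R_j+R_l)\theta/2}\,d\fm_{jl}.
\]
The diagonal terms give the first term in \eqref{sc1}. By \eqref{unit} and \eqref{I}, the other terms give the second.

\emph{Step 3. The outgoing wave.} Let $f=S_\eps(t_\eps/\eps)\phi(0)$. By \eqref{duh0} and \eqref{rwa}, in $L^2_{\rm loc}(\cO)$,
\[
e^{iEt_\eps/\eps}V_jf=e^{-R_jt_\eps/2}U_j-\frac{\ga a_j}{\sqrt{2\pi}}
\int_0^{t_\eps/\eps}e^{iEs}e^{-R_j(t_\eps-\eps s)/2}z(s)\,ds+O(\sqrt\eps).
\]
The integral operator is uniformly bounded, by (C1). Insert \eqref{z}, writing $\re\check\xi$ as the mean of $\check\xi$ and its conjugate. The conjugate has negative frequencies and contributes $o(1)$. With $\mathsf R=\operatorname{diag}(R_j)$ we obtain
\[
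e^{iEt_\eps/\eps}Vf=\mathsf T\cdot U+o(1),\qquad
\mathsf T=\begin{cases}
e^{-\mathsf R(t-\theta)/2}\,\mathsf S\,e^{-\mathsf R\theta/2},&\theta\in(0,t),\\
e^{-\mathsf Rt/2},&\theta\notin[0,t].
\end{cases}
\]
The matrix measure of this family is $\mathsf T\fm\mathsf T^*$. By (C2) and (C3), its $m$-th diagonal entry at $(\theta,E)$ is the energy of $f$ at $x=v_m(t-\theta)$, $k=k_m(E)$. Separating the terms $\fm_{jj}$ from the rest gives equality in \eqref{sc2} for $G\in C_c^\infty(\R\times\T_r)$.

\emph{Step 4. Critical wave numbers.} Return to the original data. By the last assertion of Lemma \ref{lcrit}, the Wigner measures of $S_\eps(t_\eps/\eps)\phi(0)$ and $U_\eps(t_\eps/\eps)\phi(0)$ agree on each set $\R_*\times\{k_*\}$. By \eqref{rwa} and (C3), the latter is obtained from $W_0$ by free transport and multiplication by $e^{-Rt}$. So every limit measure agrees with the right side of \eqref{sc2} on these sets and on $\R\times\T_r$. Their union carries the right side, and \eqref{sc2} follows.
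\end{proof}

\subsection{Point sources}
The bulk noise creates waves of the following form.

\begin{lemma}\label{lpoint}
Let $h\ $be finitely supported and $\eps y_\eps\to x\neq0$. The data $h(\cdot-y_\eps)$ are tight and incoherent, with $W_0=\delta_x\otimes|\hat h(k)|^2dk$. They satisfy {\rm(H3)} and have no exceptional times.
\end{lemma}
\begin{proof}
Only incoherence needs an argument. The measure $\fm_{jj}$ is carried by the curve $\theta=-x/v_j(E)$, and its marginal in $E$ is absolutely continuous. Suppose that $v_j=v_l$ on a set of positive measure, with $j\neq l$. By analyticity, $k_j-k_l$ is a nonzero constant of $\T$ on an interval. This constant is a period of $\hat\al$, which contradicts irreducibility. So the $\fm_{jj}$ are mutually singular.
\end{proof}

\section{The end of the proof of Theorem \ref{thm1}}\label{s6}

We assume that the data are tight until Section \ref{s6.4}.

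\subsection{Limit points}
Define measures in macroscopic time by
\[
\Pi_\eps(dt)=\frac{2\ga}\eps\,\E p_0^2(t/\eps)\,dt,\qquad
\Lambda_\eps(dt)=\ga T\Big(1-\frac1{2\mu}\Big)dt+\frac1{2\mu}\Pi_\eps(dt).
\]
By \eqref{qv}, \eqref{mild} and the It\^o isometry,
\begin{align}
\langle G,W_\eps(t)\rangle={}&\E Q_G\big(S_\eps(\tfrac t\eps)\phi(0)\big)
+\int_0^tQ_G\big(S_\eps(\tfrac{t-t'}\eps)\be\big)\Lambda_\eps(dt')\notag\\
&+\int_0^t\sum_y\E Q_G\big(S_\eps(\tfrac{t-t'}\eps)B_yp(\tfrac{t'}\eps)\big)dt',\label{D1}\\
\int F\,d\Pi_\eps={}&\E D_F(0,\phi(0))+\int D_F(t',\be)\Lambda_\eps(dt')
+\int\sum_y\E D_F\big(t',B_yp(\tfrac{t'}\eps)\big)dt'.\label{D2}
\end{align}
By Lemma \ref{lap}, every sequence $\eps\to0$ has a subsequence with the following properties. The measures $\Pi_\eps,\Lambda_\eps$ converge vaguely on $[0,\infty)$ to some $\Pi,\Lambda$. The averaged Wigner distributions of the pair $(\phi,\bar\phi)(t/\eps)$ converge weakly$^*$ in $t$ to a locally bounded family of nonnegative matrix measures. Denote its first diagonal entry by $W'(t)$ and its off-diagonal entry by $Y(t)$. The second diagonal entry is $W'(t,dx,-dk)$.

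The entry $Y$ is the limit of $\E\langle\Op(G)\phi,\bar\phi\rangle$. A time shift by $\eps u$ does not change this limit. Since $\overline{e^{-i\om u}\phi}=e^{i\om u}\bar\phi$, Lemma \ref{lwin} gives $Y=e^{-2i\om u}Y$ for every $u>0$. Hence $Y=0$ on $\{\om>0\}$. The limit $W^p(t)\ge0$ of the averaged Wigner distributions of $p=(\phi+\bar\phi)/2$ therefore satisfies
\begin{equation}\label{equi}
W^p(t,dx,d\ell)=\tfrac14\big(W'(t,dx,d\ell)+W'(t,dx,-d\ell)\big)\quad\text{on }\{\om>0\}.
\end{equation}

\begin{lemma}\label{lbulk}
Let $q_\eps(t',\cdot)$, $0\le t'\le\tau$, be uniformly bounded quadratic forms with $q_\eps\ge-o(1)\|\cdot\|^2$, and let $\Psi\ge0$ be bounded and measurable. Suppose that
\[
q_\eps\big(t'_\eps,h(\cdot-y_\eps)\big)\to\int_\T\Psi(t',x,k)|\hat h(k)|^2dk
\]
whenever $h$ is real and finitely supported, $t'_\eps\to t'$ and $\eps y_\eps\to x\ne0$. Then
\[
\liminf_{\eps\to0}\int_0^\tau\sum_y\E q_\eps\big(t',B_yp(t'/\eps)\big)dt'
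\ge\int_{0<t'\le\tau}\Psi\,d\Sigma[W'] .
\]
\end{lemma}
\begin{proof}
Convergence along all such sequences implies that the limit is continuous on $[0,\tau]\times\R_*$ and that the convergence is locally uniform. By polarization it is also uniform over the unit ball of any fixed finite dimensional space of vectors $h$.

Insert a cutoff $\chi(\eps y)$, with $\chi\in C_c(\R_*)$ and $0\le\chi\le1$. This increases the expression by at most $o(1)$. The sum with the cutoff equals, up to $o(1)\E\|p\|^2$,
\[
\sum_y\chi(\eps y)\int_\T\Psi(t',\eps y,k)\,
\E\Big|\sum_{a,b}B_{ab}e^{-2\pi iak}p_{y+b}\Big|^2dk .
\]
This is a finite sum of correlations $\E\,p_{y+b}p_{y+b'}$ with continuous coefficients. Its time integral converges to
\[
\int_0^\tau dt'\int\chi(x)\Big[\int_\T\Psi(t',x,k)|r(k,\ell)|^2dk\Big]W^p(t',dx,d\ell).
\]
Restrict the integral to $\om(\ell)>0$, use \eqref{equi}, and let $\chi\uparrow1_{\R_*}$.
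\end{proof}

\subsection{Limit points are supersolutions}
Take $F\ge0$ in \eqref{D2}. The first term is given by \eqref{sc1}. By \eqref{K}, $D_F(t',\be)\to2\Gamma F(t')$ uniformly. To the third term apply Lemma \ref{lbulk} with
\[
\Psi=1_{0<\theta<\infty}F(t'+\theta)e^{-R\theta}\fg .
\]
Its hypothesis follows from \eqref{sc1} and Lemma \ref{lpoint}. We obtain $\Pi\ge\Xi[W']+2\Gamma\Lambda$. Since $\Lambda=\ga T(1-\frac1{2\mu})dt+\frac1{2\mu}\Pi$ and $\Gamma<\mu$, this yields
\begin{align}
\Big(1-\frac1{2\mu}\Big)\Pi&\ge\pa\Big(\Xi[W']+2\Gamma\ga T\Big(1-\frac1{2\mu}\Big)dt\Big),\label{Pi}\\
|\nu_k|^2\Lambda&\ge\ps(k)\,\Xi[W']+\pa\ga T|\nu_k|^2dt.\label{La}
\end{align}

Now let $t_\eps\to t$, with $t$ not exceptional, and take $G\ge0$ in \eqref{D1}. The first term is bounded below by \eqref{sc2}. In the other two terms we make two reductions, each of which increases them by at most $o(1)$, by (C1). We replace $G$ by a function $G'\in C_c^\infty(\R\times\T_r)$ with $0\le G'\le G$, and we cut off the times $t'$ close to $t$.

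Proposition \ref{pcre} and \eqref{La} then apply to the second term. Lemma \ref{lbulk} applies to the third, with $\Psi=\cP_{t-t'}G'$; its hypothesis follows from Proposition \ref{pscat} and Lemma \ref{lpoint}. Remove the cutoffs by monotone convergence. Nothing is lost, since both sources are absolutely continuous in $k$ and do not charge the time $t$. The result is
\begin{equation}\label{super}
\liminf_{\eps\to0}\langle G,W_\eps(t_\eps)\rangle\ge\langle G,\cF[W'](t)\rangle .
\end{equation}
By Fatou's lemma, $W'\ge\cF[W']$ for a.e.\ $t$. Hence $W'\ge W$ a.e., by \eqref{comp}. It follows that $\Xi[W']\ge\Xi[W]$, and that $\cF[W'](t)\ge W(t)$ for every $t$. By \eqref{super}, every limit point $W_t$ of $W_\eps(t_\eps)$ satisfies $W_t\ge W(t)$.

\subsection{The energy balance}
By \eqref{energy} and tightness,
\[
\langle1,W_t\rangle\le\limsup_{\eps\to0}\E\|\phi(t_\eps/\eps)\|^2
\le\langle1,W_0\rangle+\Big(1-\frac1{2\mu}\Big)\big(\ga Tt-\Pi([0,t))\big).
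\]
Insert \eqref{Pi} and $\Xi[W']\ge\Xi[W]$, and use the identity
\[
\Big(1-\frac1{2\mu}\Big)(1-2\Gamma\pa)=\pa(1-2\Gamma).
\]
Comparing with \eqref{mass}, we find $\langle1,W_t\rangle\le\langle1,W(t)\rangle$. Together with $W_t\ge W(t)$ this gives $W_t=W(t)$. The theorem is proved for tight data.

\subsection{Removing tightness}\label{s6.4}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Write $\phi=\phi'+\phi''$. Here $\phi'$ solves \eqref{sde} with the tight data $\chi(\eps y/L)\phi_y(0)$, and $\phi''$ solves the homogeneous equation with the remaining data. By (C2), the measures $(W_0,\fm)$ of $\phi'(0)$ converge in total variation to those of $\phi(0)$ as $L\to\infty$. The corresponding solutions of the kinetic equation then converge as well.

Consider $m(s)=\E\sum_y\chi(2\eps y/L)|\phi''_y(s)|^2$, which vanishes at $s=0$. The thermostat does not increase it. The bulk noise is local and conservative, so it contributes $O(\eps^2)$ to $m'$. For any weight $\kappa_0\in C_c^\infty(\R)$, Fourier inversion gives
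\[
\|[\om,\kappa_0(\eps\,\cdot)]\|\le\eps\operatorname{Lip}(\om)\int|\eta|\,|\hat\kappa_0(\eta)|\,d\eta .
\]
So the Hamiltonian part contributes at most $C\eps/L$. Thus $m(s)\le C/L+o(1)$ for $s\le\tau/\eps$. For large $L$, the part $\phi''$ therefore changes $\langle G,W_\eps(t_\eps)\rangle$ by at most $CL^{-1/2}+o(1)$. Letting $L\to\infty$ completes the proof. \qed

\section{The law of large numbers}\label{s7}

Until Section \ref{s7.4} the initial data are deterministic and satisfy (H1). Time integrals without limits are over $[0,\tau/\eps]$. By \eqref{mild}, $z(s)=(S_\eps(s)\phi(0),\be)$ equals $\E p_0(s)$. So \eqref{nf} says that $\sup_{s\le\tau/\eps}|z(s)|\to0$.

\subsection{Auxiliary estimates}

\begin{lemma}\label{lmom}
The family $\sup_{s\le\tau/\eps}\|\phi(s)\|^2$ is bounded in probability, and
\[
\sup_{s\le\tau/\eps}\E\|\phi(s)\|^4\le C,\qquad
\lim_{\eps\to0}\eps\int\E\|\phi(s)\|_{\ell^\infty}^2ds=0 .
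\]
\end{lemma}
\begin{proof}
Let $\mathcal E=\|\phi\|^2$. The process $\mathcal E(s)+\ga T(\tau-\eps s)$ is a nonnegative supermartingale, which gives the first claim.

Only the thermostat changes $\mathcal E$. For $\mu<\infty$, the average over $\tilde p$ of a jump $\Delta$ of $\mathcal E$ is $-\rho^2p_0^2+O(\eps)$. The average of $\Delta^2$ is at most $\rho^4p_0^4+C\eps(p_0^2+\eps)$. As $\rho\le1$ and $p_0^2\le\mathcal E$, we get $\frac d{ds}\E\mathcal E^2\le C\eps(\E\mathcal E+\eps)$. For $\mu=\infty$ the same inequality follows from It\^o's formula. This proves the second claim.

Let $d(u)=\sup_y|\int_\T e^{2\pi iky-i\om u}dk|$. Remove small neighbourhoods of the zeros of $\om$ and $\om''$, and apply van der Corput's lemma on the remaining intervals. This shows that $d(u)\to0$ as $|u|\to\infty$. For $F:[0,L]\to\ell^1$, Young's inequality gives
\[
\Big\|\int_0^Le^{i\om u}F(u)\,du\Big\|^2\le\|d\|_{L^1(-L,L)}\int_0^L\|F(u)\|_{\ell^1}^2du .
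\]
By duality, $\int_0^L\|e^{-i\om u}f\|^2_{\ell^\infty}du\le\|d\|_{L^1(-L,L)}\|f\|^2$. Averaging Lemma \ref{lwin} over $u\in[0,L]$, we obtain
\[
\eps\int\E\|\phi(s)\|^2_{\ell^\infty}ds\le CL^{-1}\|d\|_{L^1(-L,L)}+C_L\eps .
\]
Let $\eps\to0$ and then $L\to\infty$.
\end{proof}

\begin{lemma}\label{llind}
If $\mu<\infty$ and \eqref{nf} holds, then $\E\int p_0^21_{|p_0|>\delta}\,ds\to0$ for all $\delta>0$.
\end{lemma}
\begin{proof}
For predictable processes let $\|f\|_q^q=\E\int|f|^qds$ and
\[
\|f\|_*=\inf\{\|f_1\|_2+\|f_2\|_4:\ f=f_1+f_2\}.
\]
Since $f^21_{|f|>\delta}\le4f_1^2+16\delta^{-2}f_2^4$, it suffices to prove that $\|p_0\|_*\to0$. By \eqref{mild},
\[
p_0=z+z^{\rm a}+z^{\rm b}+\cT p_0,\qquad
\cT f(s)=-\frac1\mu\int_{[0,s)}K_\eps(s-u)f(u)\,d\tilde N(u),
\]
where $z^{\rm a}$ comes from $M^{\rm a}$ and $z^{\rm b}$ from the bulk noise.

By \eqref{kappa}, $\|\cT f\|_2\le\kappa\|f\|_2$. Kunita's inequality \cite[Theorem 4.4.23]{App} bounds the fourth moment of $\int\varphi\,d\tilde N$ by $C\E[(\int\varphi^2)^2+\int\varphi^4]$. As $|K_\eps|\le1$ and $\int K_\eps^2\le C$, it gives $\|\cT f\|_4\le C\|f\|_4$. Iterating the equation for $p_0$ $n$ times and using Lemma \ref{lap}, we get
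\[
\|p_0\|_*\le C_n\|z+z^{\rm a}+z^{\rm b}\|_*+C\kappa^n .
\]

It remains to show that the three sources tend to zero. First, $\|z\|_4^4\le C\sup|z|^2\to0$, by \eqref{smooth}. Next, Kunita's inequality for the marked process gives $\E|z^{\rm a}(s)|^4\le C\eps^2$, so $\|z^{\rm a}\|_4^4\le C\eps$.

Split the integrand of $z^{\rm b}$ according to whether $\|p(u)\|_{\ell^\infty}\le\delta$, obtaining $z^{\rm b}_1$, or not, obtaining $z^{\rm b}_2$. We have
\begin{equation}\label{loc}
\sum_y(f,B_yp)^2\le C\|p\|_{\ell^\infty}^2\|f\|^2,\qquad f\in H.
\end{equation}
Apply this with $f=S_\eps(s-u)^*\be$. For fixed $s$, the quadratic variation $V_s$ of the integral defining $z^{\rm b}_1(s)$ is then at most $C\delta^2$. By \eqref{smooth}, $\E\int V_s\,ds\le C$. The Burkholder--Davis--Gundy inequality gives $\|z^{\rm b}_1\|_4^4\le C\E\int V_s^2ds\le C\delta^2$. Finally, by \eqref{smooth} and Lemma \ref{lmom},
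\[
\|z^{\rm b}_2\|_2^2\le C\eps\int\E\big[\|\phi\|^21_{\|p\|_{\ell^\infty}>\delta}\big]ds\to0 .
\]
As $\delta$ is arbitrary, $\|z^{\rm b}\|_*\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}: sufficiency}
Let $s_\eps\le\tau/\eps$, and let $Q=Q^\eps$ be arbitrary real symmetric operators on $H$ of norm at most $1$. We show that $(Q\phi(s_\eps),\phi(s_\eps))$ concentrates around its mean in $L^1$. This implies \eqref{lln}. In this subsection time integrals are over $[0,s_\eps]$.

Define $Q_s$ by letting $(Q_sf,f)$ be the mean of $(Q\,\cdot,\cdot)$ at time $s_\eps$, for the homogeneous equation started from $f$ at time $s$. By \eqref{energy}, $\|Q_s\|\le1$. These operators solve
\[
-\dot Q_s=A_\eps^*Q_s+Q_sA_\eps+\eps\sum_y(B_y\re)^*Q_s(B_y\re)
+\frac\ga\mu(Q_s\be,\be)\,\be\otimes\be .
\]
By It\^o's formula,
\[
Z_s=(Q_s\phi(s),\phi(s))+\eps\ga T\Big(1-\frac1{2\mu}\Big)\int_s^{s_\eps}(Q_u\be,\be)\,du
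\]
is a martingale. It goes from the mean of our observable to its value. Put $h(s)=(Q_s\phi(s-),\be)$. A kick $\phi\mapsto\phi+\eta\be$ changes $Z$ by $2\eta h+\eta^2(Q_s\be,\be)$. Together with \eqref{loc}, this gives
\begin{equation}\label{Z}
\langle Z\rangle_{s_\eps}\le C\int\Big[\eps\|\phi\|^2\|p\|^2_{\ell^\infty}+\eps h^2+\eps^2
+1_{\mu<\infty}\,(h^2+p_0^2)\,p_0^2\Big]ds .
\end{equation}

We claim that
\begin{equation}\label{h}
\E\int h^2ds\le C .
\end{equation}
Let $\xi$ solve the homogeneous equation with the same noises, the additional term $h\be\,ds$, and $\xi(0)=0$. By the equation for $Q_s$, the drift of $(Q_s\phi(s),\xi(s))$ is $h^2$. (The additive noise does not contribute, because $\tilde p$ is centred.) Lemma \ref{lap}, applied with $T=0$, gives
\[
\E\int h^2ds=\E\big(Q\phi(s_\eps),\xi(s_\eps)\big)\le C\Big(\E\int h^2ds\Big)^{1/2},
\]
which proves \eqref{h}.

By Lemma \ref{lmom} and \eqref{h}, the first three terms in \eqref{Z} tend to zero in probability. The last one is at most
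\[
\delta^2\int(h^2+p_0^2)\,ds+2\sup_s\|\phi(s)\|^2\int p_0^21_{|p_0|>\delta}\,ds .
\]
Under \eqref{nf} it tends to zero in probability, by \eqref{h} and Lemmas \ref{lap}, \ref{lmom} and \ref{llind}. So $\langle Z\rangle_{s_\eps}\to0$ in probability. By Lenglart's inequality, $Z_{s_\eps}-Z_0\to0$ in probability. This difference is bounded in $L^2$ by Lemma \ref{lmom}, so it tends to zero in $L^1$. \qed

\subsection{Proof of Theorem \ref{thm2}: necessity}
Let $\mu<\infty$. Assume that \eqref{lln} holds but $|z(s_\eps)|\ge c>0$ along a sequence, with $s_\eps\le\tau/\eps$. Put $X=\phi(s_\eps)$ and $f(u)=\re(e^{-i\om u}X)$.

For $m\ge1$ take $G=\chi(x)\cos(2\pi mk)$, with $\chi=1$ near $0$. Then
\[
Q_G(\phi)=\sum_y\chi\big(\eps(y+\tfrac m2)\big)\re(\phi_{y+m}\bar\phi_y).
\]
For small $\eps$, a kick $\phi\mapsto\phi+\eta\be$ changes $Q_G$ by $\eta(p_m+p_{-m})$. During a unit microscopic time, the free motion, the bulk noise and the additive noise change $Q_G$ by $o(1)$ in $L^1$.

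Let $\Delta=Q_G(\phi(s_\eps+1))-Q_G(X)$. On the event that no kick occurs in this time interval, $\Delta=o(1)$. This event has probability $e^{-\ga\mu}$, and $\Delta-\E\Delta\to0$ in $L^1$ by \eqref{lln}. Hence $\E|\Delta|\to0$.

The event of exactly one kick also has a fixed positive probability. Given this event, the kick occurs at $s_\eps+u$, with $u$ uniform on $[0,1]$ and independent of $X$, and
\[
\Delta=-\mu^{-1}f_0(u)\big(f_m(u)+f_{-m}(u)\big)+o(1).
\]
Consequently
\[
\E\sum_{m\ge1}2^{-m}\int_0^1|f_0(f_m+f_{-m})|\,du\to0 .
\]
Since $\E|(X,\be)|\ge c$ and $\E\|X\|^2\le C$, there is $L$ such that the event $\{|(X,\be)|\ge c/2,\ \|X\|\le L\}$ has probability bounded below. Choose realizations in this event for which the sum above tends to zero, and pass to a weak limit in $H$.

We obtain a solution of $\ddot f=-\al\star f$ with $f_0(0)\ne0$ and $f_0(f_m+f_{-m})=0$ on $[0,1]$ for all $m\ge1$. For small $u>0$, the symmetrized solution $f_y+f_{-y}$ thus equals $2f_0(u)\be$. Its equation at a site $m\neq0$ reads $\al_mf_0(u)=0$. So $\al_m=0$ for all $m\ne0$, which contradicts irreducibility. \qed

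\subsection{Proof of Corollary \ref{cor}}\label{s7.4}
Suppose first that the data are deterministic. For $\mu=\infty$, combine Theorems \ref{thm1} and \ref{thm2}. For $\mu<\infty$ we must also check \eqref{nf}. Let $t_\eps\to t$, and let $0\le\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. By Theorem \ref{thm1},
\[
z(t_\eps/\eps)^2\le\langle\chi,W_\eps(t_\eps)\rangle\to\langle\chi,W(t)\rangle .
\]
The limit can be made arbitrarily small, since $W(t)$ does not charge $\{x=0\}$. This proves \eqref{nf}.

For random data, pass to a subsequence along which the limits in (H2) hold almost surely for countable dense sets of test functions. On the event $\|\phi(0)\|\le L$, apply the deterministic case conditionally on $\phi(0)$, and use dominated convergence. By (H1), the complementary event has probability at most $C/L^2$. \qed

\subsection{An example of focusing}
The failure of the law of large numbers can persist after the focusing time. Let $B=0$, $T=0$, $\mu<\infty$, and
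\[
\hat\phi(0,k)=e^{i\om(k)t_0/\eps}h(\om(k)),\qquad t_0>0,\quad 0\ne h\in C_c^\infty(\cO).
\]
Conditions (H1)--(H3) hold, and $t_0$ is the only exceptional time. Step 2 in the proof of Proposition \ref{pscat} gives $\Xi(\{t_0\})>0$. Fix $t>t_0$. Since $\ps>0$ on $\T_r$, there is $G\ge0$, supported where $\om(k)\notin\operatorname{supp}h$, with $\langle G,W(t)\rangle>0$.

On the other hand, the free solution $\phi^0$ has momentum $\sigma(s-t_0/\eps)$ at the origin, with a fixed Schwartz function $\sigma$. Each kick is a contraction of $H$, so
\[
\|\phi(s)-\phi^0(s)\|\le\mu^{-1}\sum_j|\sigma(s_j-t_0/\eps)|,
\]
where the $s_j$ are the kick times. For any $\delta>0$, this sum is smaller than $\delta$ with a probability bounded below uniformly in $\eps$. To see this, forbid kicks in a long fixed window around $t_0/\eps$ and use Markov's inequality outside it. On that event $\langle G,\cW_\eps(t)\rangle\le C\delta^2+o(1)$. Thus at every $t>t_0$ the mean converges, while $\cW_\eps(t)$ does not concentrate around it.

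\section{Proofs of Lemmas \ref{lnu} and \ref{lgam}}\label{s8}

\subsection{Proof of Lemma \ref{lnu}}
It suffices to find the limit of $g_\eps(E)$ when $\eps\to0$ and $E=E_\eps\to E_*>0$. We have
\begin{gather*}
\tilde J_\eps(\eps-iE)=(\eps-iE)\int_\T\frac{dk}{D(k)},\\
D=\hat\al-E^2+\eps^2(1+R)-i\eps E(2+R).
\end{gather*}
Note that $|D|\asymp\eps+|\hat\al-E^2|$ and $\im(1/D)>0$. Use a smooth partition of unity. Away from the finite set $\{\om=E_*\}$ the integrand converges uniformly.

Near a point of this set where $\hat\al'\neq0$, let $k_\eps$ be the root of $\hat\al=E^2$. Replacing $R(k)$ by $R(k_\eps)$ changes the integral by at most
\[
C\int\frac{\eps|k-k_\eps|\,dk}{\eps^2+|k-k_\eps|^2}=O(\eps\log\eps^{-1}).
\]
In the variable $\hat\al(k)$, what remains is the Cauchy integral of a smooth, compactly supported density. It is evaluated at a point tending to $E_*^2$ from the upper half-plane. By the Plemelj formula it has a finite limit, which is independent of $R$ and smooth in $E_*$.

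If $E_*\notin\mathcal C$, this covers all points of $\{\om=E_*\}$. The limit of $\re\tilde J_\eps$ is then
\[
\pi E_*\sum_j|\hat\al'(k_j)|^{-1}=\frac14\sum_ja_j^2,
\]
which gives \eqref{opt}.

If $E_*\in\mathcal C$, we show that $|\int dk/D|\to\infty$. Passing to subsequences, there are two cases.

Suppose first that there are points $k_\eps$, tending to a critical point of $\hat\al$, with $|\hat\al(k_\eps)-E^2|\le\eps$. For every fixed $L$ and small $\eps$, we then have $|\hat\al-E^2|\le2\eps$ on $|k-k_\eps|\le L\eps$. On this interval $\im(1/D)\ge c/\eps$, with $c$ independent of $L$. So $\im\int dk/D\to\infty$.

Otherwise $|E^2-E_*^2|>\eps$ for small $\eps$; say $E^2>E_*^2+\eps$. Every critical point at the level $E_*$ is then a local maximum, since otherwise the intermediate value theorem would put us in the first case. Near these points $\re D<0$, and $-\re(1/D)$ tends pointwise to the nonintegrable function $(E_*^2-\hat\al)^{-1}$. By Fatou's lemma their contribution to $\re\int dk/D$ tends to $-\infty$. The other contributions are bounded, as shown above. The case $E^2<E_*^2-\eps$ is symmetric, with minima in place of maxima. \qed

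\subsection{Proof of Lemma \ref{lgam}}
Since $\nu$ does not depend on $B$, we may take $B=0$. Then $\tilde J_\eps=\tilde J$ and $K_\eps=K$ do not depend on $\eps$. With $\tilde J=\tilde J(\eps-iE)$,
\[
\re(\tilde Jg_\eps)=\ga|\tilde Jg_\eps|^2+|g_\eps|^2\re\tilde J .
\]
Integrate this identity against $dE/\pi$ over $\R$. The left side is nonnegative and is half the Fourier transform of $e^{-\eps|s|}K(|s|)$. Its integral is therefore $K(0)=1$. The first term on the right tends to $2\Gamma$, by \eqref{K}. Since $|g_\eps|$ is even, the second term equals
\[
\int_\T dk\,\frac1\pi\int_\R\frac{\eps\,|g_\eps(E)|^2\,dE}{\eps^2+(E-\om(k))^2}.
\]
By Lemma \ref{lnu} and dominated convergence it tends to $\int_\T|\nu_k|^2dk$. This integral is positive, because $\nu\ne0$ on $\cO$. \qed

\end{document}
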